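\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the upper bound for moments of $\zeta'(\rho)$]{A short proof of the upper bound for discrete moments of the derivative of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26}

\begin{document}

\begin{abstract}
We give a short proof of Kirila's theorem that, on the Riemann hypothesis, the mean of $|\zeta'(\rho)|^{2k}$ over the nontrivial zeros up to height $T$ is $O_k((\log T)^{k(k+2)})$ for every real $k>0$. An elementary inequality for the Hadamard product bounds the sum over zeros by an integral. We estimate the integral by the method of Heath-Brown and Radziwi\l\l, which extends to all $k$ once the shift away from the critical line is allowed to vary with the height. The proof needs no decomposition of the primes into ranges, no Landau--Gonek formula, and no earlier bound for moments of the zeta-function. It also recovers Harper's bound for the continuous moments.
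\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the size of the Riemann zeta-function $\zeta(s)$, $s=\sigma+it$, is expressed through its moments. This paper concerns the discrete moments
\[
J_k(T)=\frac{1}{N(T)}\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k},\qquad k>0.
\]
Here $\rho$ runs over the nontrivial zeros, counted with multiplicity, $\gamma=\im\rho$, and $N(T)\asymp T\log T$ is the number of terms. The Riemann hypothesis (RH) asserts that $\rho=\frac12+i\gamma$ for all of them.

Gonek~\cite{Go84} showed on RH that $J_1(T)\sim\frac1{12}(\log T)^3$. He~\cite{Go89} and Hejhal~\cite{He} predicted that $J_k(T)$ has order $(\log T)^{k(k+2)}$ in general, and Hughes, Keating, and O'Connell~\cite{HKO} refined the prediction to an asymptotic formula. Conditional lower bounds of this order are due to Milinovich and Ng~\cite{MN} for integers $k\ge1$, and to Gao~\cite{Ga} for real $k>0$. Milinovich~\cite{Mi} came within an arbitrarily small power of $\log T$ of the matching upper bound, and Kirila~\cite{Ki} closed the gap. Our aim is to give a simpler proof of Kirila's result.

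\begin{theorem}\label{thm1}
If RH holds, then for each real $k>0$ and all large $T$ we have
\[
J_k(T)\ll_k(\log T)^{k(k+2)}.
\]
\end{theorem}

The same argument controls $\zeta(s)$ on a whole disc about each zero. Write
\[
M_T(\rho)=\max_{|z-\rho|\le 1/\log T}|\zeta(z)|.
\]

\begin{theorem}\label{thm2}
If RH holds, then for each real $k>0$ and all large $T$ we have
\[
\frac1{N(T)}\sum_{0<\gamma\le T}M_T(\rho)^{2k}\ll_k(\log T)^{k^2}.
\]
\end{theorem}

\noindent This contains \cite[Theorem 1.2]{Ki}, in which all the zeros are shifted by the same amount. It has the following consequence, which is stated in \cite{Ki} for $k\ge\frac12$. The case $\nu=1$ is Theorem~\ref{thm1}.

\begin{corollary}
If RH holds, then for each real $k>0$, each integer $\nu\ge1$ and all large $T$ we have
\[
\frac1{N(T)}\sum_{0<\gamma\le T}|\zeta^{(\nu)}(\rho)|^{2k}\ll_{k,\nu}(\log T)^{k(k+2\nu)}.
\]
\end{corollary}

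\begin{proof}
Combine Theorem~\ref{thm2} with Cauchy's estimate $|\zeta^{(\nu)}(\rho)|\le\nu!\,(\log T)^\nu M_T(\rho)$.
\end{proof}

The rest of the paper proves Theorem~\ref{thm2}. Besides the estimates of Stirling and Mertens, we quote four classical facts, each stated below: the Hadamard product, the Lindel\"of bound on RH, Selberg's identity for $\zeta'/\zeta$, and the mean value theorem for Dirichlet polynomials. We do not track how the constants depend on $k$.

\section{The plan of the proof}

Kirila's proof carries over to the zeros Harper's refinement~\cite{Ha} of Soundararajan's method~\cite{So} for continuous moments; see \cite{Fl} for a survey of these methods. It cuts the primes into about $\log\log\log T$ ranges, truncates an exponential series on each range, and estimates the resulting mixed moments with the Landau--Gonek formula. Milinovich's theorem then disposes of an exceptional set. We replace all of this by two independent steps.

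The first step removes the zeros from the problem. A sum over points spaced $1/\log T$ apart is easily compared with an integral, as in the Plancherel--P\'olya inequality, but the zeros may cluster. However, a cluster of $R$ zeros makes $\zeta$ smaller there than it is slightly to the right, by a factor exponential in $R$. This more than pays for the $R$-fold overlap. The Hadamard product is also used to move to the right in \cite{So}, \cite{Ra} and \cite[\S3]{Ki}. The difference here is that we keep the gain from the nearby zeros.

The second step bounds the integral, and its closest antecedents are the papers of Heath-Brown~\cite{HB} and Radziwi\l\l~\cite{Ra}. On the line $\sigma=\frac12+j/\log T$ they approximate $\zeta^k$ by a Dirichlet polynomial. In mean square the error is a small multiple of the moment being estimated, so it can be absorbed. A polynomial of length $T^\theta$, with $\theta\le1$, saves at best about $e^{-\theta j}$, while the move to that line may cost $e^{kj/2}$. This confines the basic argument to $k<2$. Using the twisted fourth moment, Radziwi\l\l\ reached $k<2+\frac2{11}$.

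We observe that the move costs only $e^{j/10}$, whatever $k$ is, unless a certain short sum $Q_j(t)$ over prime powers is large. So for each $t$ we move to the right until $Q_j(t)$ is small. If this takes us far, then $Q_{j-1}(t)$ was large, and one high moment of $Q_{j-1}$ shows that such $t$ contribute little. The idea of passing to a shorter prime sum at exceptional points, and paying for it with a high moment, comes from \cite{So} and \cite{Ha}.

\section{An upper bound for the sum over zeros}

From now on RH is assumed, $k>0$ is fixed, and $T$ is large in terms of $k$. Implied constants depend only on $k$. We put
\[
\cL=\log T,\qquad \sigma_a=\frac12+\frac a\cL\quad(a>0).
\]
With $G(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)$, the Hadamard product \cite[\S2.12]{Ti} reads
\begin{equation}\label{had}
\xi(s):=G(s)\zeta(s)=\xi(0)\prod_\rho\Big(1-\frac s\rho\Big),
\end{equation}
where conjugate zeros are taken together. Stirling's formula gives
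\begin{equation}\label{stir}
\frac{G'}{G}(s)=\frac{\cL}{2}+O(1)\qquad(0\le\sigma\le2,\ T/2\le t\le3T).
\end{equation}

\begin{proposition}\label{prop1}
We have
\[
\sum_{T<\gamma\le2T}M_T(\rho)^{2k}\ll\cL\int_{T-1}^{2T+1}|\zeta(\sigma_2+it)|^{2k}\,dt.
\]
\end{proposition}

\begin{proof}
Let $h=1/\cL$, and let $R(\gamma)\ge1$ be the number of zeros whose ordinate is within $4h$ of $\gamma$. Given $\rho$ with $T<\gamma\le2T$, choose $z$ with $|z-\rho|\le h$ and $|\zeta(z)|=M_T(\rho)$. Put $y=\im z$, and for $0\le u\le h$ put $s_\pm=\sigma_2+i(y\pm u)$.

Let $\tilde\rho=\frac12+i\tilde\gamma$ be any nontrivial zero, and let $v=y-\tilde\gamma$. Then $|z-\tilde\rho|^2\le v^2+h^2$, whereas
\begin{align*}
|s_+-\tilde\rho|^2|s_--\tilde\rho|^2&=\big(4h^2+(v+u)^2\big)\big(4h^2+(v-u)^2\big)\\
&=v^4+2v^2(4h^2-u^2)+(4h^2+u^2)^2\ \ge\ (v^2+3h^2)^2.
\end{align*}
Therefore
\[
\frac{|z-\tilde\rho|^2}{|s_+-\tilde\rho|\,|s_--\tilde\rho|}\le\frac{v^2+h^2}{v^2+3h^2}.
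\]
The right-hand side never exceeds $1$. For the zeros counted by $R(\gamma)$ we have $|v|\le5h$, and it is at most $\frac{13}{14}$. Multiplying over $\tilde\rho$, we obtain from \eqref{had} that
\[
|\xi(z)|^2\le\big(\tfrac{13}{14}\big)^{R(\gamma)}|\xi(s_+)\xi(s_-)|.
\]
Since $s_\pm-z\ll h$, \eqref{stir} gives $|G(s_\pm)|\asymp|G(z)|$. Also $(\frac{13}{14})^{kR}\ll1/R$ for $R\ge1$. Hence
\[
M_T(\rho)^{2k}\ll\frac{|\zeta(s_+)|^{2k}+|\zeta(s_-)|^{2k}}{R(\gamma)}.
\]
Averaging over $0\le u\le h$ and recalling that $|y-\gamma|\le h$, we find that
\[
M_T(\rho)^{2k}\ll\frac{\cL}{R(\gamma)}\int_{\gamma-2h}^{\gamma+2h}|\zeta(\sigma_2+it)|^{2k}\,dt.
\]
If exactly $r$ ordinates lie within $2h$ of a point $t$, then each of them has $R(\gamma)\ge r$. Thus $\sum_{|\gamma-t|\le2h}1/R(\gamma)\le1$ for every $t$, and summing over $\gamma$ gives the proposition.
\end{proof}

\section{Notation and setup}

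For $\sigma>1$ we have $\zeta(s)^k=\sum d_k(n)n^{-s}$ with $d_k(n)\ge0$. By RH this function continues holomorphically to the quadrant $\sigma>\frac12$, $t>0$. Write
\[
Z_j(t)=\zeta(\sigma_j+it)^k,\qquad \|f\|=\Big(\frac1T\int_T^{2T}|f(t)|^2\,dt\Big)^{1/2}.
\]
The Lindel\"of bound, which follows from RH \cite[\S14.2]{Ti}, gives
\begin{equation}\label{lind}
|\zeta(s)|^k\ll T^{1/4}\qquad(\sigma\ge\tfrac12,\ T/2\le t\le3T),
\end{equation}
and consequently
\begin{equation}\label{ends}
\frac1T\int_{T-\sqrt T}^{2T+\sqrt T}|Z_2(t)|^2\,dt\ll\|Z_2\|^2+1.
\end{equation}
What remains to be proved is the following estimate.

\begin{proposition}\label{prop2}
We have $\|Z_2\|^2\ll\cL^{k^2}$.
\end{proposition}

\noindent Indeed, Propositions~\ref{prop1} and~\ref{prop2} and \eqref{ends} give $\sum_{T<\gamma\le2T}M_T(\rho)^{2k}\ll T(\log T)^{k^2+1}$ for $T\ge T_0(k)$. Apply this at each of the heights $T'=T/2,T/4,\dots$ that is at least $T_0$, and note that $M_T(\rho)\le M_{T'}(\rho)$. The zeros left over have $\gamma\le2T_0$ and contribute $O(1)$. Adding these bounds and dividing by $N(T)$ proves Theorem~\ref{thm2}.

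Both of our Dirichlet polynomials carry Selberg's weight. For $x>1$ let
\begin{equation}\label{weight}
K_x(w)=\frac{x^{2w}-x^w}{w^2\log x},\qquad W_x(n)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}n^{-w}K_x(w)\,dw.
\end{equation}
Then $W_x(n)=\min\{1,\log(x^2/n)/\log x\}$ for $n\le x^2$, and $W_x(n)=0$ for $n>x^2$. The only pole of $K_x$ is a simple one at $w=0$, with residue $1$. Set
\[
\eps=\frac1{40k+1},\qquad C=\frac4{\eps^2},\qquad B=\lfloor\cL\rfloor,
\]
and let $A\ge C$ be an integer, to be chosen in \S\ref{final} in terms of $k$. Until then \emph{no implied constant depends on $A$}. We take $T$ large enough that $B>A$.

For integers $A\le j\le B$, put $X=T^{1/8}$ and $x_j=T^{C/(2j)}$, and define
\[
D_j(t)=\sum_{n\le T^{1/4}}\frac{d_k(n)W_X(n)}{n^{\sigma_j+it}},\qquad
Q_j(t)=\frac k{1+\eps}\int_{\sigma_{\eps j}}^{\sigma_j}\sum_n\frac{\Lambda(n)W_{x_j}(n)}{n^{\sigma+it}}\,d\sigma,
\]
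where $\Lambda$ is the von Mangoldt function. Thus $Q_j(t)=\sum_nq_j(n)n^{-1/2-it}$, where
\begin{equation}\label{q}
0\le q_j(n)\le\frac{kj}{\cL}\Lambda(n),\qquad q_j(n)=0\quad\text{for }n>T^{C/j}.
\end{equation}
Finally, we sort the points $t$ by the first index at which $Q_j(t)$ is small:
\[
S(j)=\big\{t\in[T,2T]:\ |Q_j(t)|\le j/20,\ \text{ and }\ |Q_\ell(t)|>\ell/20\text{ for }A\le\ell<j\big\}.
\]
Since $T^{C/B}\ll1$, \eqref{q} shows that $Q_B(t)\ll1$, so $|Q_B(t)|\le B/20$ for all $t$. Hence $S(A),\dots,S(B)$ partition $[T,2T]$.

\section{Three lemmas}

The first lemma bounds the cost of moving to the right. It rests on Selberg's identity \cite[Theorem 14.20]{Ti}: if $x>1$ and $s$ is not a zero or pole of $\zeta$, then
\begin{equation}\label{selberg}
-\frac{\zeta'}{\zeta}(s)=\sum_n\frac{\Lambda(n)W_x(n)}{n^s}+\sum_\rho K_x(\rho-s)-K_x(1-s)+\sum_{r\ge1}K_x(-2r-s).
\end{equation}
Our treatment of the sum over $\rho$ is also Selberg's; compare \cite[\S14.21]{Ti}.

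\begin{lemma}\label{lem1}
If $A\le j\le B$ and $t\in S(j)$, then $|Z_2(t)|\le e^{j/10}|Z_j(t)|$.
\end{lemma}

\begin{proof}
Let $U(s)=-\re\frac{\zeta'}{\zeta}(s)$. For $\frac12<\sigma\le2$ and $T\le t\le 2T$, the logarithmic derivative of \eqref{had}, together with \eqref{stir}, gives
\begin{equation}\label{F}
0\le F(s):=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}=\frac\cL2-U(s)+O(1).
\end{equation}
In particular $U(s)\le\cL$.

Now suppose that $\sigma_{\eps j}\le\sigma\le\sigma_j$, and take $x=x_j$ in \eqref{selberg}. As $e^2\le x\le\sqrt T$, the last two terms there are $O(1)$. Since $(\sigma-\frac12)\log x\ge\eps C/2=2/\eps$, we also have
\[
\sum_\rho|K_x(\rho-s)|\le\frac2{\log x}\sum_\rho\frac1{|s-\rho|^2}\le\eps F(s)=\frac{\eps\cL}2-\eps U(s)+O(1).
\]
Taking real parts in \eqref{selberg} and moving $\eps U(s)$ to the left, we get
\[
(1+\eps)U(s)\le\re\sum_n\frac{\Lambda(n)W_x(n)}{n^s}+\eps\cL.
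\]
We use this bound on $[\sigma_{\eps j},\sigma_j]$, and $U(s)\le\cL$ on $[\sigma_2,\sigma_{\eps j}]$; note that $\eps j\ge\eps C>2$. The result is
\[
\log\Big|\frac{Z_2(t)}{Z_j(t)}\Big|=k\int_{\sigma_2}^{\sigma_j}U(\sigma+it)\,d\sigma\le\re Q_j(t)+2k\eps j.
\]
For $t\in S(j)$, each of the two terms on the right is at most $j/20$.
\end{proof}

The second lemma is the approximation used by Radziwi\l\l~\cite[\S2]{Ra}, in a form suited to our purpose. We include its proof.

\begin{lemma}\label{lem2}
If $A\le j\le B$, then $\|Z_j-D_j\|\ll e^{-j/8}(\|Z_2\|+1)$.
\end{lemma}

\begin{proof}
Let $T\le t\le2T$. By \eqref{weight},
\[
D_j(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\zeta(\sigma_j+it+w)^kK_X(w)\,dw.
\]
For $\re w\le1$ we have $K_X(w)\ll T^{1/4}|w|^{-2}$, so the range $|\im w|>\sqrt T$ contributes $O(T^{-1/4})$. Move the remaining segment to $\re w=-\eta$, where $\eta=(j-2)/\cL$. The pole at $w=0$ contributes $Z_j(t)$, and by \eqref{lind} the horizontal sides contribute $O(T^{-1/2})$. Thus
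\[
|Z_j(t)-D_j(t)|\ll\int_{-\sqrt T}^{\sqrt T}|Z_2(t+u)|\,|K_X(-\eta+iu)|\,du+T^{-1/4}.
\]
By \eqref{ends}, $\|Z_2(\cdot+u)\|\ll\|Z_2\|+1$ for $|u|\le\sqrt T$. Since $\eta\log X=(j-2)/8\ge\frac14$,
\[
\int_{-\infty}^\infty|K_X(-\eta+iu)|\,du\le\frac{2X^{-\eta}}{\log X}\int_{-\infty}^\infty\frac{du}{\eta^2+u^2}=\frac{2\pi X^{-\eta}}{\eta\log X}\ll e^{-j/8}.
\]
The lemma now follows from Minkowski's integral inequality, because $T^{-1/4}\le e^{-j/8}$.
\end{proof}

The last lemma shows that $D_j$ has little mass on $S(j)$ when $j$ is large. Here we need the mean value theorem \cite[Corollary 3]{MV} in the form
\begin{equation}\label{mvt}
\Big\|\sum_{n\le T}a(n)n^{-1/2-it}\Big\|^2\ll\sum_{n\le T}\frac{|a(n)|^2}{n},
\end{equation}
valid for all complex numbers $a(n)$.

\begin{lemma}\label{lem3}
We have $\|D_A\|\ll\cL^{k^2/2}$. If $A\le j<B$, then $\|D_{j+1}\one_{S(j+1)}\|\ll e^{-j}\cL^{k^2/2}$.
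\end{lemma}

\begin{proof}
Put $\lambda=20e^{2C}$. We first show that, for $A\le j,\ell\le B$ and integers $0\le m\le j/(2C)$,
\begin{equation}\label{mixed}
\Big\|D_\ell\,\frac{(\lambda Q_j)^m}{m!}\Big\|^2\ll\cL^{k^2}.
\end{equation}
Define a multiplicative function $g\ge0$ by
\[
\sum_n\frac{g(n)}{n^s}=\zeta(s)^k\exp\Big(\lambda\sum_n\frac{q_j(n)}{n^s}\Big)=\prod_p\exp\Big(\sum_{r\ge1}\frac{k/r+\lambda q_j(p^r)}{p^{rs}}\Big).
\]
The Dirichlet polynomial in \eqref{mixed} has length at most $T^{1/4+Cm/j}\le T$. Write it as $\sum a(n)n^{-1/2-it}$. All the coefficients involved are nonnegative, and we have kept only one term of the exponential series, so $0\le a(n)\le g(n)$.

By \eqref{q} we have $q_j(p^r)\le kC/r$. It follows that $g(p)^2=(k+\lambda q_j(p))^2=k^2+O(q_j(p))$. It also follows that $g(p^r)\le d_{k+\lambda kC}(p^r)$, which is independent of $p$ and grows at most polynomially in $r$. Therefore
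\[
\sum_{n\le T}\frac{g(n)^2}n\le\prod_{p\le T}\Big(1+\frac{k^2}p+O\Big(\frac{q_j(p)}p+\frac1{p^2}\Big)\Big)\ll\cL^{k^2},
\]
since Mertens' estimates give $\sum_{p\le T}1/p=\log\cL+O(1)$ and
\[
\sum_p\frac{q_j(p)}p\le\frac{kj}\cL\sum_{p\le T^{C/j}}\frac{\log p}p\ll1.
\]
With \eqref{mvt}, this proves \eqref{mixed}.

The first assertion of the lemma is the case $\ell=A$, $m=0$. For the second, take $\ell=j+1$ and $m=\lfloor j/(2C)\rfloor$. On $S(j+1)$ we have $|Q_j(t)|>j/20$. As $m!\le j^m$, this gives
\[
\frac{|\lambda Q_j(t)|^m}{m!}\ge\Big(\frac\lambda{20}\Big)^m=e^{2Cm}\ge e^{j-2C}\gg e^j,
\]
and the assertion follows from \eqref{mixed}.
\end{proof}

\section{Proof of Proposition~\ref{prop2}}\label{final}

Since the sets $S(j)$ cover $[T,2T]$, Lemma~\ref{lem1} and the triangle inequality give
\[
\|Z_2\|\le\sum_{j=A}^Be^{j/10}\|Z_j\one_{S(j)}\|\le\sum_{j=A}^Be^{j/10}\|Z_j-D_j\|+\sum_{j=A}^Be^{j/10}\|D_j\one_{S(j)}\|.
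\]
Apply Lemma~\ref{lem2} to the first sum on the right and Lemma~\ref{lem3} to the second. Summing the geometric series, we obtain
\[
\|Z_2\|\le c\,e^{-A/40}\big(\|Z_2\|+1\big)+c\,e^{A/10}\cL^{k^2/2},
\]
where $c$ depends on $k$ but not on $A$ or $T$. Now fix $A\ge C$ so large that $ce^{-A/40}\le\frac12$. As $\|Z_2\|$ is finite, we may subtract $\frac12\|Z_2\|$ from both sides to get
\[
\|Z_2\|\le1+2c\,e^{A/10}\cL^{k^2/2}.
\]
This proves Proposition~\ref{prop2}, and with it Theorems~\ref{thm2} and~\ref{thm1}.\qed

\medskip
We remark that the bound $U(s)\le\cL$ from \eqref{F} gives $|\zeta(\frac12+it)|\le e^2|\zeta(\sigma_2+it)|$ for $T\le t\le2T$. Proposition~\ref{prop2} therefore also yields Harper's theorem~\cite{Ha} that, on RH,
\[
\int_T^{2T}|\zeta(\tfrac12+it)|^{2k}\,dt\ll_kT(\log T)^{k^2}.
\]

\end{document}
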